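\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[round]{natbib}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\W}{\mathcal W}
\newcommand{\En}{\mathcal E}
\newcommand{\balpha}{{\bm\alpha}}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[A short proof of limit theorems for topological invariants]
{A short proof of the limit theorems for the dynamic multi-parameter
simplicial complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Owada, Samorodnitsky and Thoppe proved a functional strong law of large
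numbers and a functional central limit theorem for the Euler characteristic
and the critical Betti number of a multi-parameter random simplicial complex
that is refreshed at renewal times. We give a short proof of both theorems.
A maximal inequality reduces them to second moment estimates for the static
complex, and topology enters only through elementary bounds on the rank of a
boundary map. No cohomology vanishing theorem, spectral gap estimate,
enumeration of subcomplexes or fourth moment computation is needed. The proof
works over every coefficient field. It also gives convergence in the Skorohod
topology without the two extra hypotheses previously used for tightness, which
confirms a conjecture of the three authors.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

In an Erd\H{o}s--R\'enyi graph that is not too sparse, the number of cliques
of a given size fluctuates mainly because the number of edges does. After
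centering, the clique count is close to a multiple of the edge count, and it
inherits a central limit theorem from the latter
\citep{nowicki:wierman,janson}. We show that the same explanation applies,
uniformly in time, to topological invariants of a dynamic random simplicial
complex, and that it gives a short proof of their limit theorems.

The underlying static model is the multi-parameter complex of
\citet{costa:farber:2016,costa:farber:2017}. It includes the random clique
complex \citep{kahle} and the complexes of \citet{linial:meshulam} and
\citet{meshulam:wallach}. For generic parameters it has a critical dimension
$k$, whose Betti number $\beta_k$ is much larger than the others; see also
\citet{fowler}. For clique complexes, \citet{kahle:meckes} showed that
$\beta_k$ is asymptotically normal, and \citet{tya} obtained a functional
version under Markovian edge dynamics. Both proofs use the vanishing of the
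other Betti numbers. \citet{ost} then treated the general model under renewal
dynamics. They proved a functional strong law of large numbers (SLLN) and a
functional central limit theorem (FCLT) for $\beta_k$ and for the Euler
characteristic. Their FCLT holds for finite-dimensional distributions in
general, and in the Skorohod topology under two further hypotheses, one of
which they conjectured to be unnecessary.

Related work has dealt with Betti numbers above the critical dimension
\citep{owada:samorodnitsky}, with laws of large numbers in the constant degree
regime \citep{kanazawa,hino:kanazawa}, and with subgraph counts in dynamic
random graphs \citep{hazra}. For the two theorems of \citet{ost}, however, we
know of no proof other than the original one. That proof uses couplings with
static complexes for the SLLN, Stein's method for the face counts, and a fourth
moment computation for tightness. It then passes from the Euler characteristic
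to $\beta_k$ by controlling all the other Betti numbers. Below the critical
dimension this rests on the vanishing theorem of \citet{ballmann} and the
spectral gap theorem of \citet{hoffman}. Above it, the argument is a
decomposition into strongly connected subcomplexes, followed by a covariance
analysis in six cases.

Our proof replaces these steps by two observations. First, once the renewal
times are fixed, the dynamics simply resamples independent coins one at a time.
It follows that the fluctuations of any statistic over a whole time interval
are bounded by a static quantity, essentially its Efron--Stein sum
(Lemma~\ref{l:maximal}). Second, the other Betti numbers need not be studied.
If $f_j$ is the number of $j$-faces and $r_j$ is the rank of the $j$th boundary
map, then
\[
\beta_k=f_k-r_k-r_{k+1}.
\]
The rank $r_{k+1}$ responds to each coin no more than $f_{k+1}$ does. The
responses of $r_k$ to all the coins add up to at most a constant times
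$f_{k-1}$ (Lemma~\ref{l:rank}). Both ranks therefore turn out to be negligible,
and what remains is close to a sum of independent processes. Neither of the two
tightness hypotheses is used.

The general tools are borrowed. Lemma~\ref{l:maximal} adapts the
forward--backward martingale decomposition of \citet{lyons:zheng}. A version of
that decomposition for reversible chains appears in \citet{npss}, and a maximal
inequality in terms of the Dirichlet form appears in \citet{kipnis:varadhan}.
Lemma~\ref{l:rank} is a form of the self-bounding property of \citet{blm:2000},
which is well known for matroid ranks \citep{vondrak}. Bounding the change in a
Betti number by the number of simplices added is familiar from geometric
complexes \citep{ysa}. Recently \citet[Section~10]{yan} used the Efron--Stein
inequality to transfer a central limit theorem from clique counts to clique
matchings. Our contribution is to see that these tools apply to the
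non-Markovian dynamics and to the two boundary ranks, and that they suffice.

Section~\ref{s:model} describes the model and proves the maximal inequality.
Section~\ref{s:faces} treats the face counts, and Section~\ref{s:main} states
the main theorems. The remaining proofs, for the face counts, the Euler
characteristic and the Betti number, occupy Sections~\ref{s:proof.faces},
\ref{s:proof.euler} and~\ref{s:proof.betti}.

As for notation, $|A|$ is the size of a set $A$, limits are taken as
$n\to\infty$, and $a_n\sim b_n$ stands for $a_n/b_n\to1$. Constants denoted by
$C$ or implied by $O(\cdot)$ depend neither on $n$ nor on the time horizon $T$.
The space $D[0,\infty)$ of c\`adl\`ag functions carries the Skorohod
$J_1$-topology, and $\Rightarrow$ denotes weak convergence in it. Numbered
items of \citet{ost} refer to the arXiv version.

\section{The dynamic complex and a maximal inequality}\label{s:model}

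Fix $\balpha=(\alpha_1,\alpha_2,\dots)$ with $\alpha_i\in[0,\infty]$, not all
zero, and let $q=\min\{i:\alpha_i>0\}$. For $n\ge2$ put $p_i=n^{-\alpha_i}$.
Let $\W_i$ be the family of $(i+1)$-element subsets of $[n]=\{1,\dots,n\}$, and
write $p_A=p_i$ for $A\in\W_i$. As $p_i=1$ for $i<q$, only the sets in
$\W=\bigcup_{i\ge q}\W_i$ will carry randomness.

For $i\ge q$ let $G_i$ be a distribution function on $(0,\infty)$, not
depending on $n$, with finite mean $\mu_i$. Its equilibrium distribution is
$(G_i)_e(t)=\mu_i^{-1}\int_0^t(1-G_i(y))\,dy$. We assume that
\begin{equation}\label{e:mu}
\mu_*:=\inf_{i\ge q}\mu_i>0.
\end{equation}
This is implied by the standing assumption (2.3) of \citet{ost}, namely that
$G_i(a)\le1/2$ for some $a>0$ and all $i\ge q$, which gives $\mu_*\ge a/2$.

Each $A\in\W_i$, $i\ge q$, has a \emph{clock} and a sequence of \emph{coins}.
The clock $N_A$ is a renewal counting process whose first ring has distribution
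$(G_i)_e$ and whose later waiting times have distribution $G_i$. The coins
$I_{A,0},I_{A,1},\dots$ are Bernoulli variables with mean $p_i$. All clocks and
coins are independent. The clocks have stationary increments
\citep[Section~3.5]{ross}, and for $0\le s\le t$,
\begin{equation}\label{e:clock}
\E N_A(t)=t/\mu_i,\qquad \P\big(N_A(s)=N_A(t)\big)=1-(G_i)_e(t-s).
\end{equation}

\begin{definition}
For $x\in\{0,1\}^\W$, let $X(x)$ be the simplicial complex whose faces are the
nonempty $\sigma\subseteq[n]$ for which
\[
\xi_\sigma(x):=\prod_{A\in\W,\ A\subseteq\sigma}x_A
\]
equals $1$. Put $\Delta_A(t)=I_{A,N_A(t)}$ and
$\Delta(t)=(\Delta_A(t))_{A\in\W}$. The \emph{dynamic multi-parameter
simplicial complex} is the process $\big(X(\Delta(t)),\,t\ge0\big)$.
\end{definition}

At each fixed time the coordinates of $\Delta(t)$ are independent Bernoulli
variables with means $p_A$. A \emph{statistic} is a function
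$F:\{0,1\}^\W\to\mathbb R$. Its moments are always taken under this product
law, and we abbreviate $F(\Delta(t))$ to $F(t)$. Let $x^{A,0}$ and $x^{A,1}$ be
the configuration $x$ with coordinate $A$ set to $0$ and to $1$, and define
\begin{align*}
D_AF(x)&=F(x^{A,1})-F(x^{A,0}),\\
\nabla_AF(x)&=F(x)-F(x^{A,0})=x_AD_AF(x).
\end{align*}
Thus $\nabla_AF$ is what $F$ loses when $A$ is switched off, while $D_AF$ does
not depend on $x_A$. The \emph{energy} of $F$ is
\[
\En(F)=\sum_{A\in\W}\E\big[(\nabla_AF)^2\big]
=\sum_{A\in\W}p_A\,\E\big[(D_AF)^2\big].
\]
Its square root is a seminorm. The Efron--Stein inequality
\citep[Theorem~3.1]{blm:2013} states, for Bernoulli variables, that
\begin{equation}\label{e:ES}
\Var(F)\le\sum_{A\in\W}p_A(1-p_A)\,\E\big[(D_AF)^2\big]\le\En(F).
\end{equation}
Up to a constant, the same bound holds uniformly over a time interval.

\begin{lemma}\label{l:maximal}
For every statistic $F$ and every $T>0$,
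\[
\E\Big[\sup_{0\le t\le T}|F(t)-\E F|^2\Big]\le(2+50\,T/\mu_*)\,\En(F).
\]
\end{lemma}

\begin{proof}
Condition on all the clocks; this does not affect the law of the coins. List
the rings in $[0,T]$ chronologically, breaking ties arbitrarily, and let
$A_1,\dots,A_M$ be the sets to which they belong. Put $x^0=\Delta(0)$. Obtain
$x^m$ from $x^{m-1}$ by replacing the current coin of $A_m$, call it $I_m^-$,
with the next coin of $A_m$, call it $I_m^+$. Each $x^m$ has the product law,
and each $\Delta(t)$ with $t\le T$ is one of $x^0,\dots,x^M$.

Let $d_m=D_{A_m}F(x^{m-1})=D_{A_m}F(x^m)$. Then
\begin{equation}\label{e:split}
F(x^m)-F(x^{m-1})=(I_m^+-p_{A_m})\,d_m-(I_m^--p_{A_m})\,d_m=:u_m-v_m.
\end{equation}
Here $u_m$ is a function of $x^m$, and $v_m$ is a function of $x^{m-1}$. The
coin $I_m^+$ is not used in $x^0,\dots,x^{m-1}$, and the coin $I_m^-$ is not
used in $x^m,\dots,x^M$. Either of these two lists determines $d_m$, so
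\[
\E[u_m\mid x^0,\dots,x^{m-1}]=0,\qquad \E[v_m\mid x^m,\dots,x^M]=0.
\]
Hence $(u_1,\dots,u_M)$ and $(v_M,\dots,v_1)$ are martingale difference
sequences. Both $u_m$ and $v_m$ have second moment
$p_{A_m}(1-p_{A_m})\E[(D_{A_m}F)^2]$, so the sum of either sequence has
variance at most
\[
Q:=\sum_{A\in\W}N_A(T)\,\E\big[(\nabla_AF)^2\big].
\]
Now write
\[
F(x^m)-F(x^0)=\sum_{l=1}^m u_l+\sum_{l=m+1}^Mv_l-\sum_{l=1}^Mv_l
\]
and apply Doob's $L^2$ inequality to the first two sums. It shows that
$\max_m|F(x^m)-F(x^0)|$ has conditional $L^2$ norm at most $(2+2+1)\sqrt Q$.
Averaging over the clocks and using \eqref{e:clock}, we get
\[
\E\Big[\sup_{0\le t\le T}|F(t)-F(0)|^2\Big]\le25\,\E Q
\le25\,(T/\mu_*)\,\En(F).
\]
Together with \eqref{e:ES} for $F(0)-\E F$, this proves the lemma.
\end{proof}

It remains to specify the range of parameters. For $j\ge0$ let
\[
\psi_j=\sum_{i=1}^j\binom ji\alpha_i,\qquad
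\tau_j=j+1-\sum_{i=1}^j\binom{j+1}{i+1}\alpha_i=1+\sum_{i=1}^j(1-\psi_i).
\]
From now on we assume that there is a \emph{critical dimension} $k$, that is,
\begin{equation}\label{e:critical}
\psi_k<1<\psi_{k+1}\quad\text{for some }k\ge q,
\end{equation}
and we take $n\ge k+2$. Put $\delta=\min\{1-\psi_k,\psi_{k+1}-1\}\in(0,1)$.
The sequence $(\psi_j)$ is nondecreasing. Hence $(\tau_j)$ starts at
$\tau_0=1$, rises by at least $\delta$ at each step up to $j=k$, and afterwards
falls by at least $\delta$ at each step, possibly reaching $-\infty$ and
staying there. In particular,
\begin{equation}\label{e:tau}
\begin{gathered}
1<\tau_q\le\tau_k,\qquad \tau_j\le\tau_k-\delta\quad(j\ne k),\\
\tau_\ell\ge\tau_q+\delta\quad(q<\ell\le k),\qquad
\tau_\ell\ge\min\{\tau_q,\tau_j\}\quad(q\le\ell\le j).
\end{gathered}
\end{equation}

\section{Face counts and their limit theorems}\label{s:faces}

The number of $j$-faces is the statistic $f_j=\sum_{\sigma\in\W_j}\xi_\sigma$;
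here and below the dependence on $n$ is suppressed. For $\sigma\in\W_j$ we have
\[
\pi_j:=\E\xi_\sigma=\prod_{i=q}^jp_i^{\binom{j+1}{i+1}}=n^{\tau_j-j-1},
\]
and therefore
\begin{equation}\label{e:mean}
\E f_j=\binom n{j+1}\pi_j\le n^{\tau_j},\qquad
\E f_k\sim\frac{n^{\tau_k}}{(k+1)!}.
\end{equation}

We compare $f_k$ with a multiple of $f_q=\sum_{A\in\W_q}x_A$, which is a sum of
independent variables. The multiplier is the mean number of $k$-faces
containing a given $q$-face:
\[
c=\binom{n-q-1}{k-q}\frac{\pi_k}{p_q}\sim\frac{n^{\tau_k-\tau_q}}{(k-q)!}.
\]
Put $g=f_k-cf_q$ and
\begin{equation}\label{e:sn}
s_n^2=\Var(cf_q)=c^2\binom n{q+1}p_q(1-p_q)
\sim\frac{n^{2\tau_k-\tau_q}}{(q+1)!\,((k-q)!)^2}.
\end{equation}
Call a statistic $F$, or more precisely a sequence of statistics indexed by
$n$, \emph{negligible} if
\[
\En(F)=O(n^{2\tau_k-\tau_q-\delta}).
\]
This exponent is positive. Since $\sqrt{\En}$ is a seminorm, a fixed linear
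combination of negligible statistics is negligible.

\begin{proposition}\label{p:energy}
The statistic $g$ is negligible, and so is $f_j$ for each fixed $j\ne k$.
\end{proposition}

\begin{proof}
We have $\nabla_Af_j=\sum_{\sigma\in\W_j,\,\sigma\supseteq A}\xi_\sigma$. This
vanishes almost surely if $j<q$ or $\pi_j=0$, so suppose that $j\ge q$ and
$\pi_j>0$. For $q\le\ell\le j$, at most $n^{2j+1-\ell}$ ordered pairs
$\sigma,\sigma'\in\W_j$ have exactly $\ell+1$ common vertices. Hence
\[
S_{j,\ell}:=\sum_{|\sigma\cap\sigma'|=\ell+1}\E[\xi_\sigma\xi_{\sigma'}]
\le n^{2j+1-\ell}\,\frac{\pi_j^2}{\pi_\ell}=n^{2\tau_j-\tau_\ell}.
\]
Expand the squares in $\En(f_j)$. A pair $(\sigma,\sigma')$ appears once for
each $A\in\W$ contained in $\sigma\cap\sigma'$, so
\[
\En(f_j)\le2^{j+1}\sum_{\ell=q}^jS_{j,\ell}
=O\big(n^{2\tau_j-\tau_q}+n^{\tau_j}\big)
\]
by \eqref{e:tau}. For $j\ne k$, both exponents are at most
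$2\tau_k-\tau_q-\delta$, again by \eqref{e:tau}.

Now consider $g$. Let $A\in\W_q$. For $\sigma\in\W_k$ containing $A$, the
variable $D_A\xi_\sigma$ is the product $\xi_\sigma$ with the factor $x_A$
omitted. Thus $\E D_Af_k=c$, while $D_Ag=D_Af_k-c$. If $\sigma\cap\sigma'=A$,
then $D_A\xi_\sigma$ and $D_A\xi_{\sigma'}$ have no factor in common and are
independent. Bounding each of the other covariances by the mean of the product,
we obtain
\[
\E\big[(\nabla_Ag)^2\big]=p_q\Var(D_Af_k)
\le\sum_{\sigma\cap\sigma'\supsetneq A}\E[\xi_\sigma\xi_{\sigma'}].
\]
If instead $|A|\ge q+2$, then $\nabla_Ag=\nabla_Af_k$. In both cases only pairs
with at least $q+2$ common vertices contribute. Therefore
\[
\En(g)\le2^{k+1}\sum_{\ell=q+1}^kS_{k,\ell}=O(n^{2\tau_k-\tau_q-\delta}).
\qedhere
\]
\end{proof}

Let $(Z(t),\,t\ge0)$ be the centered stationary Gaussian process with
\begin{equation}\label{e:cov}
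\E[Z(s)Z(t)]=1-(G_q)_e(|t-s|).
\end{equation}
This is the process called $Z_k$ in \citet{ost}. It has a continuous version,
because $\E[(Z(t)-Z(s))^2]\le2|t-s|/\mu_q$. The next result, proved in
Section~\ref{s:proof.faces}, gives the SLLN and the FCLT for $f_k$ and for all
its negligible perturbations. Almost sure statements hold for any coupling of
the complexes with different $n$.

\begin{proposition}\label{p:limit}
Suppose that $F-f_k$ is negligible. Then, for every $T>0$,
\begin{equation}\label{e:F.slln}
n^{-\tau_k}\sup_{0\le t\le T}|F(t)-\E F|\to0\quad\text{a.s.},
\end{equation}
and
\begin{equation}\label{e:F.clt}
\bigg(\frac{F(t)-\E F}{\sqrt{\Var(f_k)}},\,t\ge0\bigg)\Rightarrow Z
\quad\text{in }D[0,\infty).
\end{equation}
\end{proposition}

\section{Limit theorems for the topological invariants}\label{s:main}

Fix any field $\mathbb F$. The invariants of interest are the Euler
characteristic $\chi=\sum_{j\ge0}(-1)^jf_j$ and the critical Betti number
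$\beta_k(x)=\dim H_k(X(x);\mathbb F)$. Since $k\ge1$, it does not matter
whether homology is reduced. The following two theorems contain Theorems~4.1
and~4.2 of \citet{ost}. They are proved in Sections~\ref{s:proof.euler}
and~\ref{s:proof.betti}.

\begin{theorem}\label{t:slln}
Under \eqref{e:mu} and \eqref{e:critical}, almost surely,
\[
\frac{\chi(t)}{n^{\tau_k}}\to\frac{(-1)^k}{(k+1)!}
\qquad\text{and}\qquad
\frac{\beta_k(t)}{n^{\tau_k}}\to\frac1{(k+1)!}
\]
uniformly for $t$ in bounded intervals, and hence in $D[0,\infty)$.
\end{theorem}

\begin{theorem}\label{t:clt}
Under \eqref{e:mu} and \eqref{e:critical},
\[
\bigg(\frac{\chi(t)-\E\chi}{\sqrt{\Var(f_k)}},\,t\ge0\bigg)\Rightarrow Z
\qquad\text{and}\qquad
\bigg(\frac{\beta_k(t)-\E\beta_k}{\sqrt{\Var(f_k)}},\,t\ge0\bigg)\Rightarrow Z
\]
in the $J_1$-topology on $D[0,\infty)$. As $Z$ is continuous, the
finite-dimensional distributions converge as well.
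\end{theorem}

\begin{remark}
For convergence in the $J_1$-topology, \citet{ost} also require a uniform
H\"older condition on the $G_i$, which is their (2.9), and the inequality
\begin{equation}\label{e:drop}
\tau_k-\tau_q/2>\tau_{k+1}.
\end{equation}
Their Remark~4.4 conjectures that \eqref{e:drop} can be dropped.
Theorem~\ref{t:clt} shows that both conditions can be dropped.
\end{remark}

\begin{remark}
The proof shows that $\beta_k$, $(-1)^k\chi$ and $f_k$, once centered and
divided by $s_n$, are all uniformly close to the standardized count of
$q$-faces; see \eqref{e:approx}. This is why the limit involves $G_q$ alone.
It also follows that the three processes converge jointly to $(Z,Z,Z)$, and
that the variance of each of the three statistics is asymptotic to the
expression in \eqref{e:sn}.
\end{remark}

\begin{example}
The dynamic clique complex has $\balpha=(\alpha_1,0,0,\dots)$ and $q=1$, and
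\eqref{e:critical} reads $1/(k+1)<\alpha_1<1/k$. Here \eqref{e:drop} holds only
when $k=1$ and $\alpha_1>4/5$, whereas Theorem~\ref{t:clt} covers the whole
range for every $k$. An exponential $G_1$ gives an Ornstein--Uhlenbeck limit,
as in \citet{tya}. If instead each edge is refreshed at unit intervals, with a
uniformly distributed phase, then the H\"older condition fails. The theorem
still applies, with limiting covariance $\max\{1-|t-s|,0\}$.
\end{example}

\section{Proof of the limit theorems for the face counts}\label{s:proof.faces}

We first treat $f_q$, using three textbook facts on weak convergence.
\begin{enumerate}
\item[(a)] \emph{Donsker's theorem for triangular arrays} \citep{prokhorov}.
For each $n$ let $(U_m)_{m\ge0}$ be a random walk from $0$ with i.i.d.\
centered steps of variance $1/L_n$. If the steps are bounded by constants
tending to $0$, then $(U_{\lfloor L_nu\rfloor},\,u\ge0)\Rightarrow B$, a
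standard Brownian motion.
\item[(b)] \emph{Random change of time} \citep[Section~14]{billingsley}.
Suppose that $y_n\Rightarrow y$ with $y$ continuous, and that nonnegative
nondecreasing c\`adl\`ag processes $\phi_n$ converge to a deterministic
continuous $\phi$, locally uniformly in probability. Then
$y_n\circ\phi_n\Rightarrow y\circ\phi$.
\item[(c)] A sequence of processes is \emph{$C$-tight} if it is tight in
$D[0,\infty)$ and all its limit points are continuous. A sum of $C$-tight
sequences is $C$-tight, whatever their dependence, because the modulus of
continuity is subadditive.
\end{enumerate}

\begin{lemma}\label{l:fq}
Let $Y_n(t)=(f_q(t)-\E f_q)/\sqrt{\Var(f_q)}$. Then $Y_n\Rightarrow Z$.
\end{lemma}

\begin{proof}
Write $L=\binom n{q+1}$, $p=p_q$ and $b^2=Lp(1-p)$, so that $b\to\infty$ and
\[
Y_n(t)=\sum_{A\in\W_q}\frac{\Delta_A(t)-p}{b}.
\]
The summands are independent centered processes bounded by $1/b$. Given the
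clock, $\Delta_A(s)$ and $\Delta_A(t)$ are the same coin if $N_A(s)=N_A(t)$,
and are independent coins otherwise. By \eqref{e:clock}, the covariance of
$Y_n$ is therefore exactly \eqref{e:cov}. The Lindeberg central limit theorem
now gives convergence of the finite-dimensional distributions.

For tightness, list the rings of the clocks in $\W_q$ chronologically, and let
$N(t)=\sum_{A\in\W_q}N_A(t)$. As in \eqref{e:split}, let $I_l^+$ and $I_l^-$ be
the coins that enter and leave at the $l$th ring. Then
\begin{equation}\label{e:walks}
Y_n(t)=Y_n(0)+U^+_{N(t)}-U^-_{N(t)},\qquad
U_m^\pm=\sum_{l=1}^m\frac{I_l^\pm-p}{b}.
\end{equation}
No coin enters twice and no coin leaves twice, and the order in which they do
so is determined by the clocks. Hence each of $U^+$ and $U^-$ is a random walk
as in (a), with $L_n=L$. By the law of large numbers and \eqref{e:clock},
$N(t)/L\to t/\mu_q$ in probability for each $t$. By monotonicity this
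convergence is locally uniform. So (a) and (b) show that each of
$U^+_{N(\cdot)}$ and $U^-_{N(\cdot)}$ converges weakly to $B(\cdot/\mu_q)$.
Since $Y_n(0)$ is tight, \eqref{e:walks} and (c) show that $(Y_n)$ is
$C$-tight.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:limit}]
By Proposition~\ref{p:energy}, the statistic $F-cf_q=(F-f_k)+g$ is negligible.
Applying Lemma~\ref{l:maximal} to it and dividing by $s_n^2$ gives
\begin{equation}\label{e:approx}
\E\bigg[\sup_{0\le t\le T}\Big|\frac{F(t)-\E F}{s_n}-Y_n(t)\Big|^2\bigg]
\le C(1+T)\,n^{-\delta}.
\end{equation}
As $\Var(Y_n(0))=1$, the case $F=f_k$, $t=0$ shows that $\Var(f_k)\sim s_n^2$.
Now \eqref{e:F.clt} follows from \eqref{e:approx} and Lemma~\ref{l:fq}.

Next, $\En(cf_q)=c^2\,\E f_q=O(n^{2\tau_k-\tau_q})$, so
$\En(F)=O(n^{2\tau_k-\tau_q})$ as well. By Lemma~\ref{l:maximal} and the
inequality $\tau_q>1$,
\[
\E\bigg[\sum_nn^{-2\tau_k}\sup_{0\le t\le T}|F(t)-\E F|^2\bigg]
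\le C(1+T)\sum_nn^{-\tau_q}<\infty.
\]
The series on the left thus converges almost surely, which gives
\eqref{e:F.slln}.
\end{proof}

\section{Proofs for the Euler characteristic}\label{s:proof.euler}

\begin{proof}[Proof of Theorems~\ref{t:slln} and~\ref{t:clt} for $\chi$]
Proposition~\ref{p:energy} handles any fixed number of dimensions, and a crude
bound suffices for the rest. We have $0\le\nabla_Af_j\le f_j\le n^{j+1}$ and
$\sum_A\nabla_Af_j\le2^{j+1}f_j$. Hence, for $j\ge q$,
\[
\max\{\E f_j,\En(f_j)\}\le(2n)^{j+1}\,\E f_j
\le n^{3(j+1)-\alpha_q\binom{j+1}{q+1}}.
\]
Since $\alpha_q>0$ and $q+1\ge2$, there is a $J>k$, independent of $n$, such
that the last exponent is at most $-2j$ for all $j\ge J$. Consequently
\[
\sum_{j\ge J}\Big(\E f_j+\sqrt{\En(f_j)}\Big)\le2\sum_{j\ge J}n^{-j}\le2.
\]
For the dimensions $j<J$, $j\ne k$, use Proposition~\ref{p:energy},
\eqref{e:mean} and \eqref{e:tau}. It follows that
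\[
(-1)^k\chi-f_k=\sum_{j\ne k}(-1)^{j+k}f_j
\]
is negligible and has mean $O(n^{\tau_k-\delta})$. In particular
$(-1)^k\E\chi\sim n^{\tau_k}/(k+1)!$. Proposition~\ref{p:limit} with
$F=(-1)^k\chi$ now gives both assertions, since $-Z$ has the same law as $Z$.
\end{proof}

\section{Proofs for the Betti number in the critical dimension}
\label{s:proof.betti}

For $j\ge1$ let $r_j(x)$ be the rank over $\mathbb F$ of the boundary map from
the $j$-chains to the $(j-1)$-chains of $X(x)$. By the definition of homology,
\begin{equation}\label{e:betti}
\beta_k=f_k-r_k-r_{k+1},\qquad 0\le r_k\le f_{k-1},\qquad
0\le r_{k+1}\le f_{k+1}.
\end{equation}
We need one more fact about ranks, and it is deterministic.

\begin{lemma}\label{l:rank}
For every $j\ge1$ and every configuration,
\[
0\le\nabla_Ar_j\le\nabla_Af_j\quad(A\in\W),\qquad
\sum_{A\in\W}\nabla_Ar_j\le2^{j+1}r_j.
\]
\end{lemma}

\begin{proof}
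Regard the boundaries $\partial\sigma$, $\sigma\in\W_j$, as fixed vectors in
$\mathbb F^{\W_{j-1}}$. Then $r_j$ is the dimension of the span of those
$\partial\sigma$ for which $\sigma$ is a face. Switching $A$ off deletes
exactly the $j$-faces that contain $A$. There are $\nabla_Af_j$ of them, and
each deletion lowers the dimension by $0$ or $1$. This proves the first claim.

For the second, choose a family $\mathcal B$ of $r_j$ faces of dimension $j$
whose boundaries are linearly independent. The members of $\mathcal B$ that do
not contain $A$ survive when $A$ is switched off, so
\[
\nabla_Ar_j\le\big|\{\sigma\in\mathcal B:\sigma\supseteq A\}\big|.
\]
Sum over $A$, noting that each $\sigma\in\mathcal B$ has $2^{j+1}$ subsets.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{t:slln} and~\ref{t:clt} for $\beta_k$]
By \eqref{e:betti}, \eqref{e:mean} and \eqref{e:tau}, we have
$\E\beta_k\sim n^{\tau_k}/(k+1)!$. In view of Proposition~\ref{p:limit}, it
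remains to show that $r_{k+1}$ and $r_k$ are negligible.

Lemma~\ref{l:rank} gives $\En(r_{k+1})\le\En(f_{k+1})$, so $r_{k+1}$ is
negligible by Proposition~\ref{p:energy}.

For $r_k$, fix $A\in\W$ and put $y=\nabla_Ar_k$ and $z=\nabla_Ag$. Since
$f_k=cf_q+g$ and $\nabla_Af_q\le1$, Lemma~\ref{l:rank} gives $0\le y\le c+z$.
Hence $y^2\le cy+yz\le cy+(y^2+z^2)/2$, that is,
\[
(\nabla_Ar_k)^2\le2c\,\nabla_Ar_k+(\nabla_Ag)^2.
\]
Sum over $A$ and take expectations. By the second claim of Lemma~\ref{l:rank}
and the bound $r_k\le f_{k-1}$,
\[
\En(r_k)\le2^{k+2}c\,\E f_{k-1}+\En(g)
=O\big(n^{\tau_k-\tau_q+\tau_{k-1}}\big)+\En(g).
\]
As $\tau_{k-1}\le\tau_k-\delta$ and $g$ is negligible, $r_k$ is negligible too.
\end{proof}

\end{document}
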